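\documentclass[twocolumn,prx,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Mutual Information, Iterated Coarse-Graining and the Exact Ising Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A renormalization group (RG) transformation can be learned from data by replacing each block of a system with the bit that is most informative about its distant environment. Simulations suggest that repeating this real-space mutual information (RSMI) step gives the correct RG flow, but the existing theory covers only a single step or lossless compression. Here we prove that the iterated, lossy algorithm works for the two-dimensional Ising model, for all sufficiently large fixed block and buffer sizes. At the critical temperature the learned bits keep an overlap with the spin operator that is bounded below uniformly in the number of steps, and their correlations decay with $\eta=1/4$. Near it, with blocks of side $b$, the information stays on a critical plateau for $\log_b(1/|T-T_c|)+O(1)$ steps and then tends to zero or to one bit. The algorithm therefore returns $\nu=1$ exactly. The learned rules need not be symmetric, monotone, or the same at different steps.
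\end{abstract}

\maketitle

Machine learning is now used in physics to classify phases, to represent quantum states and to accelerate simulations \cite{carleo}. A more ambitious use is to let it choose the variables in which a theory is written. The output then becomes the input of further reasoning, and one would like to know that it stays correct when the procedure is applied many times.

The renormalization group (RG) \cite{kadanoff,wilson} is a natural test of this idea. Koch-Janusz and Ringel \cite{kjr} proposed to learn each real-space RG step by maximizing the real-space mutual information (RSMI) between a block variable and the system beyond a buffer. From up to four steps on a $128\times128$ Ising lattice they located the critical point to $1\%$ and estimated $\nu\approx1.0\pm0.15$. Lenggenhager \emph{et al.} \cite{leng} then proved that a rule which retains \emph{all} of this information does not increase the range of interactions, with additional assumptions above one dimension (see also Ref.~\cite{bertoni}). Gordon \emph{et al.} \cite{gordon} analysed one step on a cylinder with a long buffer, and showed that the related information bottleneck \cite{ib} selects the operator of lowest scaling dimension. G\"okmen \emph{et al.} \cite{gokmen} developed this into a numerical method that extracts operators without iterating.

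These results leave the iteration open. A single bit cannot retain all the information in a block, and after the first step the algorithm sees only its own earlier output. A small loss per step could compound until nothing is left. This does happen to reasonable rules: decimation sends the critical Ising model to independent spins. For a family of prescribed $2\times2$ rules, Arz \cite{arz} recently proved convergence to the expected trivial fixed points away from criticality. He also found symmetric, monotone rules that flow to infinite temperature even from $T_c$, and left the critical trajectory of the well-behaved rules open.

Here we control the RSMI algorithm for an unlimited number of steps, at and near the critical point of the square-lattice Ising model. We show that the losses do not accumulate, because maximizing the information restores the overlap with the spin operator at every step. The numerical conclusions of Ref.~\cite{kjr} about the flow thereby become theorems, with exact exponents, provided that the block and the buffer are large enough. The Ising exponents themselves are classical, and our proof uses them. What is new is that an algorithm which is told nothing about the model provably reproduces them.

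\section*{The iterated RSMI algorithm}

The argument has three parts. We first show that, across a wide buffer, an arbitrary function of a block is seen by its environment through a single number, its overlap with the spin operator. We next show that one simple rule raises this overlap to a fixed level, even if the input bits carry little of it. Finally, a rule with at least as much RSMI must do nearly as well, which closes an induction over the steps. Complete proofs are in the Supplemental Materials.

Let $\sigma_x=\pm1$, $x\in\mathbb{Z}^2$, be the nearest-neighbour Ising ferromagnet at inverse temperature $\beta$. We write $\av{\cdot}$ for its flip-symmetric infinite-volume state. For $\beta>\beta_c$ this is the equal mixture of the two pure phases $\av{\cdot}^{\pm}$. Put $|x|=\max(|x_1|,|x_2|)$, $Q_r=\{x:|x|\le r\}$ and
\begin{equation}
\xi=c_0/|\beta-\beta_c|,
\end{equation}
with $c_0$ a small constant fixed in the supplement and $\xi=\infty$ at $\beta_c$. The letters $c,C$ and the symbols $O(\cdot)$, $\asymp$ refer to positive absolute constants. Logarithms are natural.

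Fix an integer block side $b$ and an integer buffer ratio $K$, and start from $X^0=\sigma$. At step $n\geq1$ the visible area and the environment are
\begin{equation}
\cV_n=(X^{n-1}_x)_{x\in\{0,\dots,b-1\}^2},\quad \cE_n=(X^{n-1}_x)_{|x|>Kb}.
\end{equation}
A rule is a conditional distribution $P(\cH|\cV_n)$ for a bit $\cH=\pm1$, and its RSMI is the mutual information $I(\cH:\cE_n)$. The chosen rule is applied independently in every block and produces the field $X^n$. Each $X^n_x$ represents a square of $L_n\times L_n$ original spins, where $L_n=b^n$. We write
\begin{equation}
I_n=I(X^n_0:\cE_n).
\end{equation}

The ideal algorithm picks a rule of maximal RSMI. We need less. A \emph{threshold rule} outputs $+1$ exactly when the sum of the visible bits exceeds a given number. It is the large-weight limit of the Boltzmann-machine filter of Ref.~\cite{kjr} with equal weights. A \emph{run} is any sequence of rules such that, at every step, the chosen rule has at least the RSMI of every threshold rule. This covers all global maximizers, and all maximizers over the closure of the Boltzmann-machine family. Nothing is assumed about the form of the chosen rules.

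For a function $f$ of finitely many spins, define
\begin{equation}\label{eq:amp}
a_D(f)=\frac{\av{f}^+_D-\av{f}^-_D}{2\av{\sigma_0}^+_D},
\end{equation}
where $\av{\cdot}^\pm_D$ is the state in a domain $D$ with boundary spins $\pm1$. The \emph{amplitude} $a(f)$ is the limit $D\uparrow\mathbb{Z}^2$ if $\beta\ge\beta_c$, and the value at $D=Q_{10\xi}$ if $\beta<\beta_c$. It is the coefficient of the spin operator in $f$. If $f$ also involves independent randomness, this is averaged out first.

\begin{theorem}[One step]\label{thm:one}
Let $\beta$ be close to $\beta_c$ and $\lambda=\min(R,\xi)/L\ge2$. Let $\cH$ be a finite-valued variable produced from the spins in $Q_L$, and $\cE$ a variable produced from the spins outside $Q_R$, each possibly with its own independent randomness. Then
\begin{equation}\label{eq:one}
I(\cH:\cE)=\tfrac12 J(\cH)\,G(\cE)+O(\lambda^{-13/40}),
\end{equation}
where
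\begin{equation}
J(\cH)=\sum_h\frac{a(\mathbf 1_{\cH=h})^2}{P(h)},\qquad G(\cE)=\big\langle\av{\sigma_0|\cE}^2\big\rangle .
\end{equation}
Moreover $J\le CL^{1/4}$ and $G\le C\min(R,\xi)^{-1/4}$.
\end{theorem}

The main term can be as large as $\lambda^{-1/4}=\lambda^{-10/40}$. The factor $G$ does not depend on the rule, so maximizing RSMI amounts to maximizing $J$, up to the error term. This is a planar, non-perturbative counterpart of the result of Ref.~\cite{gordon}. Its error is uniform in the block size and in the rule, which is what allows it to be applied to variables built by earlier steps.

\section*{Validation}

We now state the main result. Write $a_n=a(X^n_0)$.

\begin{theorem}[The flow]\label{thm:flow}
There are absolute positive constants $b_0,K_0,t_0,c_\pm$ such that, for $b\ge b_0$, $K\ge K_0$ and $|\beta-\beta_c|\le t_0$, every run has the following properties.

(a) If $n\geq1$ and $KL_n\le\xi$, and so for every $n\geq 1$ at $\beta_c$, then
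\begin{equation}\label{eq:band}
c_-K^{-1/4}\le I_n\le c_+K^{-1/4}
\end{equation}
and $|a_n|\asymp L_n^{1/8}$. For $1\le|x|\le\xi/L_n$,
\begin{equation}\label{eq:corr}
\Cov(X^n_0,X^n_x)=a_n^2\av{\sigma_0\sigma_{L_nx}}\big[1+O(|x|^{-3/40})\big],
\end{equation}
and $a_n^2\av{\sigma_0\sigma_{L_nx}}\asymp|x|^{-1/4}$.

(b) If $\beta<\beta_c$, then $I_n\le Ce^{-cKL_n/\xi}$, and $|\Cov(X^n_0,X^n_x)|\le Ce^{-c|x|L_n/\xi}$ for $|x|\ge5$.

(c) If $\beta>\beta_c$, then $I_n\ge\frac12\log2$ whenever $L_n\ge b^2\xi$. As $n\to\infty$, $I_n\to\log2$ and $\sup_xP(X^n_x\ne X^n_0)\to0$.

(d) If $\beta\ne\beta_c$, the first step $n_*$ at which Eq.~\eqref{eq:band} fails satisfies
\begin{equation}\label{eq:escape}
\xi/K<b^{\,n_*}\le b^3\xi .
\end{equation}
\end{theorem}

The constants in (a) do not depend on $n$. Every limit point of the critical trajectory therefore has correlations of order $|x|^{-1/4}$ at large distance, and is neither of the trivial fixed points. The other parts justify the use of RSMI as a thermometer in Ref.~\cite{kjr}. Within the stated range, $\beta_c$ is the only inverse temperature at which the information stays on its plateau forever. The length $b^{n_*}$ at which it leaves is comparable to $|T-T_c|^{-1}$, so
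\begin{equation}
\nu:=\lim_{\beta\to\beta_c}\frac{n_*\log b}{\log(1/|\beta-\beta_c|)}=1 .
\end{equation}

The mechanism is as follows. Suppose the bits at some level have normalized overlap $\alpha=|a_n|L_n^{-1/8}$. Their average over a block has the same amplitude as a single bit. Its fluctuations, however, are at most of order $\alpha b^{-1/8}+b^{-13/80}$, because everything other than the spin operator decorrelates faster. For large $b$ the first term dominates, and $\alpha$ cancels from the ratio of signal to noise. A threshold on the average then has an overlap bounded below by a constant that does not depend on $\alpha$. The maximizer may be a very different rule, but Theorem~\ref{thm:one} transfers the bound to it. Amplifying a signal by voting over large blocks is an idea familiar from reconstruction on trees \cite{mossel}.

The same estimates say what is learned, and how many samples are needed to learn it.

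\begin{corollary}\label{cor}
Let $\beta=\beta_c$, with $b,K$ as in Theorem~\ref{thm:flow}.

(i) In any run, let $S_w$ be the average of $X^n_x-\av{X^n_0}$ over a $w\times w$ square. Let $\Sigma_w$ be the average of the original spins over the same region. For all $n$ and $w$,
\begin{equation}
\|S_w/a_n-\Sigma_w\|_2\le Cw^{-3/40}\,\|\Sigma_w\|_2 .
\end{equation}

(ii) If step $n$ of a run maximizes the RSMI, it attains a fraction $1-O(K^{-3/40})$ of the largest value of $J$ among one-bit rules.

(iii) Restrict the environment to $Kb<|x|\le2Kb$, and let each step maximize the empirical RSMI of $N$ fresh independent samples. If $N\ge C(b,K)\log(2n/\delta)$, then with probability at least $1-\delta$ Theorem~\ref{thm:flow}(a) holds for the first $n$ steps.
\end{corollary}

By (i), the magnetization, whose scaling limit is the continuum Ising field \cite{cgn}, can be read off the learned bits with an error bound that does not grow with $n$. By (iii), a number of samples per step that is logarithmic in the depth suffices.

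\section*{Future directions}

Theorem~\ref{thm:flow} shows that a greedy, model-independent objective can stay on a critical surface indefinitely while keeping one bit per block. It has several limits. The constants $b_0$ and $K_0$ are not explicit, and the proof does not cover the $2\times2$ blocks and thin buffers used in Ref.~\cite{kjr}. We do not prove that gradient descent finds a rule as good as the best threshold rule, although this condition can be tested during training. We also do not prove that the critical trajectory converges to a single fixed point, or that it is described by local Hamiltonians, which block-spin maps need not preserve \cite{vefs}.

The induction uses little beyond the dominance of one operator across the buffer (Lemma~\ref{lem:ope}) and the decay of its two-point function. Establishing these in three dimensions would be the main step towards a similar theorem there. The dimer model of Ref.~\cite{kjr} has several leading operators of equal dimension and calls for a version with vector amplitudes.

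\pagebreak
\widetext
\begin{center}
\textbf{Supplemental Materials -- Methods}
\end{center}

\section*{Estimating the mutual information across a buffer}

This section collects the known inputs and proves Theorem~\ref{thm:one}. Lengths are rounded to integers where needed, and $u\wedge v=\min(u,v)$. The norms $\|\cdot\|_p$ refer to $\av{\cdot}$. We write $\cF_R$ for the $\sigma$-algebra of the spins outside $Q_R$, and $M_R=\av{\sigma_0|\cF_R}$. A domain is a finite set of sites with connected complement. Even and odd refer to the global spin flip.

\subsection*{Known estimates}

Let $\phi$ be the infinite-volume random-cluster measure with cluster weight $2$ and $p=1-e^{-2\beta}$. Let $\phi^1_D$ and $\phi^0_D$ be its wired and free versions in $D$. In the Edwards--Sokal coupling, spins are obtained by giving the open clusters independent fair signs, except that a cluster attached to a $\pm$ boundary takes that sign. We use the FKG inequality, monotonicity in boundary conditions, duality and the Markov property \cite{grimmett}. In particular, given an open circuit and all edges and spins on or outside it, the interior is an Ising model with constant boundary spins. Inside a dual-open circuit it has free boundary conditions.

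Duminil-Copin and Manolescu \cite[Theorem 1.3]{dcm} show that the characteristic length of $\phi$ is comparable to its correlation length, which is of order $|\beta-\beta_c|^{-1}$ \cite{mw}. Fix $c_0$ so that $100\xi$ is below the characteristic lengths of $\phi$ and of its dual. The following hold uniformly for $\beta$ near $\beta_c$ and $2\le 2r\le R\le50\xi$.

\begin{itemize}
\item[(F1)] Under any boundary conditions, the annulus $Q_{2r}\setminus Q_r$ contains an open circuit around $Q_r$ with probability at least $c$. The same holds for dual-open circuits \cite[Sec.~2]{dcm}.
\item[(F2)] Under $\phi$, or under any boundary conditions on $Q_R$, an open path joins $Q_r$ to $\partial Q_R$ with probability at most $C(r/R)^{1/8}$. The same holds for dual-open paths. Also
\[
\phi(0\leftrightarrow\partial Q_R)\asymp\av{\sigma_0}^+_{Q_R}\asymp R^{-1/8},\qquad \av{\sigma_0\sigma_y}\asymp|y|^{-1/4}\quad(1\le|y|\le50\xi).
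\]
These follow from the critical estimates of Ref.~\cite{dhn} and their stability below the characteristic length \cite[Theorem 1.4]{dcm}. For $\beta>\beta_c$ the spontaneous magnetization is $m^*\asymp\xi^{-1/8}$ \cite{mw}.
\item[(F3)] If $A$ depends on the edges in $Q_r$ and $D\supset Q_R$, then $|\phi^i_D(A)-\phi(A)|\le Cr/R$ for $i=0,1$. Indeed, \cite[Theorem 1.6(ii),(iii),(v)]{dcm} bounds the left side by $C\Delta(R)/\Delta(r)$. Here $\Delta(R)$ is the difference between the wired and free critical edge densities at the centre of $Q_R$, and $\Delta(R)\asymp1/R$ \cite{hs}.
\end{itemize}
By monotonicity and (F2), $|M_R|\le C(R\wedge\xi)^{-1/8}$ for all $R$, and $\av{\sigma_0\sigma_y}\le C(|y|\wedge\xi)^{-1/4}$ for all $y\neq0$.

\subsection*{Amplitudes}

\begin{lemma}\label{lem:ratio}
If $r\le\xi$ and $f$ depends on the spins in $Q_r$, then $|\av{f|\cF_{2r}}|\le C\|f\|_1$.
\end{lemma}

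\begin{proof}
Let $Z(\eta,\tau)$ be the partition function of $Q_{2r}\setminus Q_r$ with spins $\eta$ inside and $\tau$ outside. If $\eta\ge\eta'$, then $Z(\eta,\tau)/Z(\eta',\tau)$ is the expectation of an increasing function, so it increases with $\tau$. The same holds with the two boundaries exchanged. Hence
\[
1\le\frac{Z(\eta,\tau)Z(-,-)}{Z(\eta,-)Z(-,\tau)}\le\left(\frac{Z(+,+)}{Z(+,-)}\right)^2 .
\]
The ratio $Z(+,-)/Z(+,+)$ is the wired probability that no open path crosses the annulus, which is at least $c$ by (F1). So $Z$ is within a constant factor of a function of $\eta$ times a function of $\tau$. It follows that $P(\eta|\tau)\le CP(\eta|\tau')$ for all $\tau,\tau'$. Averaging over $\tau'$ gives $P(\eta|\tau)\le CP(\eta)$.
\end{proof}

We shall replace $\sigma_0$ by $\hat\sigma_L=L^{1/8}M_{L-1}$. This is an odd function of the spins in $Q_L$. It satisfies $|\hat\sigma_L|\le C$ for $L\le 5\xi$, and $a_D(\hat\sigma_L)=L^{1/8}$ for $D\supset Q_L$. The next proof uses a coupling of measures conditioned on one arm. The idea goes back to Kesten \cite{kesten}, and we follow the version of Camia and Feng \cite{camia,cf}.

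\begin{lemma}\label{lem:amp}
Let $f$ depend on the spins in $Q_L$, with $|f|\le1$. If $2L\le r\le10\xi$ and $D,D'\supset Q_r$, then
\[
|a_D(f)|\le CL^{1/8},\qquad|a_D(f)-a_{D'}(f)|\le CL^{1/8}(L/r)^{1/8}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is odd. Let $A_D$ be the event that $Q_L$ is connected to the boundary of $D$. Off $A_D$ the conditional mean of $f$ given the edges vanishes. Thus
\[
\rho_D(f):=\av{f}^+_D/\phi^1_D(A_D)
\]
is the mean of $f$ conditioned on $A_D$, and $|\rho_D(f)|\le1$.

The origin is connected to the boundary if $A_D$ occurs, $0\leftrightarrow\partial Q_{2L}$, and $Q_{2L}\setminus Q_L$ contains an open circuit. FKG, (F1) and (F2) give $\av{\sigma_0}^+_D\ge cL^{-1/8}\phi^1_D(A_D)$, that is, $\rho_D(\hat\sigma_L)\ge c$. Since $a_D(f)=L^{1/8}\rho_D(f)/\rho_D(\hat\sigma_L)$, the first bound follows. For the second it suffices to show
\begin{equation}\label{eq:rho}
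|\rho_D(f)-\rho_{D'}(f)|\le C(L/r)^{1/8}
\end{equation}
for every odd $f$ with $|f|\le1$.

Couple $\omega\sim\phi^0_{Q_r}$, $\omega'\sim\phi^1_D(\cdot|A_D)$ and $\omega''\sim\phi^1_{D'}(\cdot|A_{D'})$ as follows. First sample the edges of $\omega'$ and $\omega''$ outside $Q_r$. Then reveal the edges of $Q_r$ one at a time, using one fresh uniform variable for all three configurations. At each stage $\omega'$ and $\omega''$ have larger boundary conditions than $\omega$ and are conditioned on an increasing event. By FKG, $\omega\le\omega',\omega''$ throughout.

Choose the order by exploring the dual-open cluster of the exterior in $\omega$. If $\omega$ has an open circuit surrounding $Q_L$, this finds the outermost one, $\gamma$, without revealing any edge inside it. Reveal the remaining edges outside $\gamma$. The circuit is open in $\omega'$ too, so $A_D$ factorizes into a connection from $\gamma$ to the boundary and a connection from $Q_L$ to $\gamma$. The conditional mean of $f$ for $\omega'$ is therefore $\rho_{\operatorname{int}\gamma}(f)$. The same is true for $\omega''$. By (F2) the circuit fails to exist with probability at most $C(L/r)^{1/8}$, which proves Eq.~\eqref{eq:rho}.
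\end{proof}

Lemma~\ref{lem:amp} shows that the limit defining $a$ exists at $\beta_c$. For $\beta>\beta_c$ it equals
\begin{equation}\label{eq:am}
a(f)=m(f)/m^*,\qquad m(f):=\tfrac12\big(\av f^+-\av f^-\big).
\end{equation}
In every case the lemma remains true with $a$ in place of $a_{D'}$.

Let $f_y$ be the translate of $f$ by $y$. From the definition, $a_D(f_y)=a_{D-y}(f)\av{\sigma_y}^+_D/\av{\sigma_0}^+_D$. At $\beta_c$ this gives $a(f_y)=a(f)a(\sigma_y)$. Taking $f=\sigma_{-y}$ and using reflection symmetry, we get $a(\sigma_y)^2=1$, so $a(\sigma_y)=1$. Together with Eq.~\eqref{eq:am}, and with (F2) and Lemma~\ref{lem:amp} for $\beta<\beta_c$, we obtain
\begin{equation}\label{eq:shift}
a(f_y)=\begin{cases}a(f),&\beta\ge\beta_c,\\[2pt]
\kappa_y\big[a(f)+O\big(L^{1/8}(L/\xi)^{1/8}\big)\big],\quad c\le\kappa_y\le C,&\beta<\beta_c .\end{cases}
\end{equation}
The second line is for $f$ as in Lemma~\ref{lem:amp} and $L,|y|\le\xi$.

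\subsection*{Dominance of the spin operator}

\begin{lemma}\label{lem:ope}
Let $f$ depend on the spins in $Q_L$. If $L\le\xi$ or $\beta>\beta_c$, then
\begin{equation}\label{eq:abound}
|a(f)|\le C(L\wedge\xi)^{1/8}\|f\|_1 .
\end{equation}
If $2L\le R\le\xi$, then for every configuration outside $Q_R$,
\begin{equation}\label{eq:ope}
\big|\av{f|\cF_R}-\av f-a(f)M_R\big|\le C(L/R)^{1/5}\|f\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $L\le\xi$. The function $\av{f|\cF_{2L}}$ depends on the spins in $Q_{3L}$ and is bounded by $C\|f\|_1$, by Lemma~\ref{lem:ratio}. It has the same mean, amplitude and conditional expectation given $\cF_R$ as $f$. Lemma~\ref{lem:amp} then gives Eq.~\eqref{eq:abound}. If $L>\xi$ and $\beta>\beta_c$, that bound follows from Eq.~\eqref{eq:am} and $|m(f)|\le\|f\|_1$.

Equation~\eqref{eq:ope} is now immediate for $R\le100L$. For larger $R$, the same replacement reduces it to the case $|f|\le1$ with $\|f\|_1$ replaced by $1$. Subtracting $\av f+a(f)L^{-1/8}\hat\sigma_L$ reduces it further to the following claim:
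\[
\text{if }|f|\le C\text{ and }\av f=a(f)=0,\text{ then }|\av{f|\cF_R}|\le C(L/R)^{1/5}.
\]

\emph{Step 1: constant or free boundary conditions.} Let $D\supset Q_r$ with $L\le r\le\xi$, and let $\#\in\{+,-,\mathrm{free}\}$. We show
\begin{equation}\label{eq:pure}
|\av f^\#_D|\le C(L/r)^{1/5}.
\end{equation}
We may assume $r\ge32L$. The odd part of $f$ contributes $0$ or $\pm a_D(f)\av{\sigma_0}^+_D$. By Lemma~\ref{lem:amp}, $a(f)=0$ and (F2), this is $O((L/r)^{1/4})$.

For the even part, let $F(\omega)$ be its conditional mean given the edges. It depends only on the partition of $Q_L$ into clusters, and its $\phi$-mean is $\av f=0$. Put $r'=L^{1/5}r^{4/5}$, and let $F'$ be the same function of the partition computed from the edges in $Q_{r'}$ alone. If $F\ne F'$, two distinct clusters of $Q_{r'}$ join $Q_L$ to $\partial Q_{r'}$. Then the annulus has an open crossing and no open circuit around $Q_L$. This event is the intersection of an increasing and a decreasing event, so FKG and (F2) bound its $\phi$-probability by $C(L/r')^{1/4}$. Apply (F3) to this event and to $F'$. The even part contributes at most $C[(L/r')^{1/4}+r'/r]=2C(L/r)^{1/5}$, which proves Eq.~\eqref{eq:pure}.

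\emph{Step 2: a bound in mean.} Let $\Gamma$ be the outermost circuit in $Q_R$ surrounding $Q_L$ that is either open or dual-open. Circuits of the two kinds cannot cross, so $\Gamma$ is well defined when one exists. The event $\Gamma=\gamma$ depends only on the edges on or outside $\gamma$. Given these edges and the spins there, the mean of $f$ is $\av f^\#_{\operatorname{int}\gamma}$ for some $\#$.

If $\Gamma$ does not exist or does not surround $Q_r$, the annulus $Q_R\setminus Q_r$ has neither kind of circuit. It then has crossings of both kinds. By FKG and (F2) this has probability at most $C(r/R)^{1/4}$. Summing Eq.~\eqref{eq:pure} over the dyadic values of the inner radius of $\Gamma$ gives
\[
\|\av{f|\cF_R}\|_1\le C\sum_{0\le j\le\log_2(R/L)}\Big(\frac{2^jL}{R}\Big)^{1/4}2^{-j/5}\le C(L/R)^{1/5}.
\]

\emph{Step 3: a uniform bound.} Apply Step 2 at radius $R/4$. The function $\av{f|\cF_{R/4}}$ depends on the spins in $Q_{R/2}$. Lemma~\ref{lem:ratio} turns the bound on its mean absolute value into a uniform bound on $\av{f|\cF_R}$.
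\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The bound on $J$ follows from Eq.~\eqref{eq:abound}, and the bound on $G$ from that on $M_R$. Apply Eq.~\eqref{eq:ope} at radius $R\wedge\xi$ to $f=P(h|\sigma)$, for which $\|f\|_1=P(h)$. Conditioning on $\cE$ gives
\[
\frac{P(h|\cE)}{P(h)}=1+u,\qquad u=\frac{a(\mathbf 1_{\cH=h})}{P(h)}\av{\sigma_0|\cE}+O(\lambda^{-1/5}).
\]
The first term of $u$ is $O(\lambda^{-1/8})$, and its mean square under the product of the marginals is $JG$. Under the same product law, $I(\cH:\cE)$ is the mean of $(1+u)\log(1+u)-u$. For $u\geq-1$ this function equals $u^2/2+O(|u|^3)$, the usual weak-dependence expansion \cite{bz}. Hence $I=\frac12JG+O(\lambda^{-1/8-1/5}+\lambda^{-3/8})$, and $1/8+1/5=13/40<3/8$.
\end{proof}

For a non-constant bit, $J(\cH)=a(\cH)^2/\operatorname{Var}\cH$ and $\|\cH-\av\cH\|_1=\operatorname{Var}\cH\le1$. With Eq.~\eqref{eq:abound} this gives, for $L\le\xi$ and an absolute constant $C_1$,
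\begin{equation}\label{eq:Ja}
a(\cH)^2\le J(\cH)\le C_1L^{1/8}|a(\cH)| .
\end{equation}
A constant bit satisfies this trivially. A bit with large $J$ must therefore have a large amplitude, however biased it is.

\section*{Analysis of the algorithm}

\subsection*{One step}

In this subsection $X$ is the bit field at some level, produced by arbitrary rules, and $L\le\xi$ is its block size. The bit $X_x$ is a function of the spins in $Lx+\{0,\dots,L-1\}^2$ and of independent randomness belonging to that block. Put $\alpha=|a(X_0)|L^{-1/8}$.

Take $y=Lx$ and $r=(|y|/2-1)\wedge\xi$. Given the spins outside $Q_r$ and $y+Q_r$, the two boxes are independent. Apply Eq.~\eqref{eq:ope} and its translate in the two boxes. The product of the two conditional magnetizations has mean $\av{\sigma_0\sigma_y}$, so
\begin{equation}\label{eq:two}
\Cov(X_0,X_x)=a(X_0)^2\av{\sigma_0\sigma_{Lx}}+O\big((|x|\wedge\xi/L)^{-13/40}\big),\qquad x\ne0 .
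\end{equation}
When $r<2L$ the estimate is trivial, since all its terms are bounded.

Let $S$ be the average of $X_x-\av{X_0}$ over a $w\times w$ square, and put $\ell=w\wedge(\xi/L)$. Averaging Eq.~\eqref{eq:two} over pairs gives $\|S\|_2^2\le C(\alpha^2\ell^{-1/4}+\ell^{-13/40})$. Consequently
\begin{equation}\label{eq:var}
\|S\|_2\le C\alpha\,\ell^{-1/8}\qquad\text{whenever }\alpha\ge\ell^{-3/80}.
\end{equation}
In the next two lemmas $A\geq1$ is a sufficiently large absolute constant.

\begin{lemma}[Amplification]\label{lem:boost}
Put $\ell=b\wedge(\xi/L)$ and suppose $\alpha\ge A\ell^{-3/80}$. If $\beta<\beta_c$, suppose also that $bL\le\xi$. Then some threshold rule $T$ on the $b\times b$ block satisfies
\[
|a(T)|\ge c_1(bL\wedge\xi)^{1/8},
\]
where the absolute constant $c_1>0$ does not depend on $\alpha$.
\end{lemma}

\begin{proof}
Let $S$ be the centred average over the block, and put $W=(bL\wedge\xi)^{1/8}=(L\ell)^{1/8}$. By Eq.~\eqref{eq:shift}, $|a(S)|\ge c\alpha L^{1/8}$; for $\beta<\beta_c$ the error term there is absorbed because $\alpha\ge A\ell^{-1/8}$. Comparing with Eq.~\eqref{eq:var},
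\[
|a(S)|\ge c_2W\|S\|_2>0 .
\]
Let $T_t$ be $+1$ if $S>t$ and $-1$ otherwise. Then $S=\frac12\int(T_t+\sgn t)\,dt$. Constants have zero amplitude, so $a(S)=\frac12\int a(T_t)\,dt$.

The function $T_t+\sgn t$ vanishes unless $|S|\ge|t|$. Equation~\eqref{eq:abound} and Chebyshev's inequality give $|a(T_t)|\le CW\|S\|_2^2/t^2$. The range $|t|>u\|S\|_2$ therefore contributes at most $CW\|S\|_2/u$ to $a(S)$. Choose the absolute constant $u$ so that this is at most $\frac12c_2W\|S\|_2$. The remaining range has length $2u\|S\|_2$, so it contains a $t$ with $|a(T_t)|\ge c_2W/(2u)$.
\end{proof}

The environment has also been coarse-grained, so we must check that it still detects the spin operator.

\begin{lemma}\label{lem:env}
Let $\cE=(X_x)_{|x|>w}$ with $w\ge10$, and put $R=wL$.

(i) If $R\le\xi$ and $\alpha\ge Aw^{-3/80}$, then $G(\cE)\ge cR^{-1/4}$. This remains true if only the sites $w<|x|\le2w$ are kept.

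(ii) If $\beta>\beta_c$ and $a(X_0)\ne0$, then $\cE$ determines the phase $s=\pm1$, and $G(\cE)\ge c\xi^{-1/4}$. This part holds for every $L$.
\end{lemma}

\begin{proof}
(i) Let $S$ be the centred average over $\{w+1,\dots,2w\}^2$. For $x$ in this square, condition outside two boxes of radius $R/2-1$ centred at $0$ and $Lx$. Equation~\eqref{eq:ope} and the bound on $M_R$ give
\[
\Cov(\sigma_0,X_x)=a(X_0)\av{\sigma_0\sigma_{Lx}}+O(R^{-1/8}w^{-1/5}).
\]
The main terms have a common sign and size at least $c\alpha R^{-1/8}w^{-1/8}$. They dominate because $\alpha\ge Aw^{-3/40}$. By the Cauchy--Schwarz inequality and Eq.~\eqref{eq:var}, $G\ge\av{\sigma_0S}^2/\|S\|_2^2\ge cR^{-1/4}$.

(ii) The pure phases are mixing. The spatial average of $X$ over the environment therefore equals $\av{X_0}^s$ almost surely, and these two values differ by Eq.~\eqref{eq:am}. Jensen's inequality gives $G\ge\big\langle\av{\sigma_0|s}^2\big\rangle=(m^*)^2$.
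\end{proof}

\subsection*{Many steps}

Write $\alpha_n=|a_n|L_n^{-1/8}$, and fix the constants in the following order. First put $\alpha_*=\min\{1,c_1^2/(4C_1)\}$. Next choose an absolute $\varepsilon\le1/20$ with $A\varepsilon^{3/80}\le\alpha_*$, small enough for Eq.~\eqref{eq:ind} below. Finally take $b_0,K_0\ge1/\varepsilon$, and $t_0$ so small that $\varepsilon\xi\ge1$. The constants $b_0$ and $K_0$ will be increased later, depending only on $\varepsilon$.

\begin{lemma}\label{lem:ind}
In every run, $\alpha_n\ge\alpha_*$ if $KL_n\le\xi$. For $\beta>\beta_c$ the same holds whenever $L_n\le\varepsilon\xi$.
\end{lemma}

\begin{proof}
We use induction, starting from $\alpha_0=1$. Suppose that $n\geq1$ satisfies one of the two conditions. Then $n-1$ does too, so $\alpha_{n-1}\ge\alpha_*$. The new bit depends on $Q_{L_n}$, and $\cE_n$ depends on the exterior of $Q_R$, where $R=KL_n$. In both cases $\lambda=(R\wedge\xi)/L_n\ge1/\varepsilon$.

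Our choice of $\varepsilon$ allows us to apply Lemmas~\ref{lem:boost} and \ref{lem:env} at level $n-1$. With Eq.~\eqref{eq:Ja} they give a threshold rule $T$ such that
\begin{equation}\label{eq:JG}
J(T)\ge c_1^2L_n^{1/4},\qquad G(\cE_n)\ge c(R\wedge\xi)^{-1/4}=c(\lambda L_n)^{-1/4}.
\end{equation}
By the definition of a run, $I_n\ge I(T:\cE_n)$. We use only the weaker inequality $I_n\ge\frac12I(T:\cE_n)$. Apply Theorem~\ref{thm:one} to both sides and divide by $G(\cE_n)/2$:
\begin{equation}\label{eq:ind}
J(X^n_0)\ge\tfrac12J(T)-C\lambda^{-3/40}L_n^{1/4}\ge\big(\tfrac12c_1^2-C\varepsilon^{3/40}\big)L_n^{1/4}\ge\tfrac14c_1^2L_n^{1/4}.
\end{equation}
The upper bound in Eq.~\eqref{eq:Ja} now gives $\alpha_n\ge c_1^2/(4C_1)\ge\alpha_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(a)]
Here $\lambda=K$. Equations~\eqref{eq:JG} and \eqref{eq:ind} and the upper bounds in Theorem~\ref{thm:one} give $JG\asymp K^{-1/4}$. The error $O(K^{-13/40})$ is negligible for $K\ge K_0$, which proves Eq.~\eqref{eq:band}. Lemma~\ref{lem:ind} and Eq.~\eqref{eq:abound} give $\alpha_n\asymp1$. By (F2), $a_n^2\av{\sigma_0\sigma_{L_nx}}\asymp|x|^{-1/4}$, and Eq.~\eqref{eq:two} becomes Eq.~\eqref{eq:corr}.
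\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Let $Y_x$ be $(X^n_x-\av{X^n_0})/a_n$ minus the average of $\sigma$ over the block of $x$. Then $\av{Y_0}=0$, and $a(Y_0)=0$ by Eq.~\eqref{eq:shift}. Also $\|Y_0\|_2\le CL_n^{-1/8}$, by part (a) and (F2). In the conditioning argument for Eq.~\eqref{eq:two} only the product of the two error terms remains, so $|\av{Y_0Y_x}|\le CL_n^{-1/4}(1+|x|)^{-2/5}$. Averaging over pairs gives $\|S_w/a_n-\Sigma_w\|_2\le CL_n^{-1/8}w^{-1/5}$. By (F2), $\|\Sigma_w\|_2\ge c(wL_n)^{-1/8}$, and $1/5-1/8=3/40$.

(ii) Let $\cH$ be any competing rule. The computation in Eq.~\eqref{eq:ind}, without the factor $\frac12$, gives $J(X^n_0)\ge J(\cH)-CK^{-3/40}L_n^{1/4}$. The largest value of $J$ is at least $c_1^2L_n^{1/4}$.

(iii) At $\beta_c$, the proof of part (a) used only the sites $Kb<|x|\le2Kb$ and the inequality $I_n\ge\frac12I(T:\cE_n)$. It also shows that $I(T:\cE_n)\ge cK^{-1/4}$. It is therefore enough to estimate the RSMI of every rule to within $cK^{-1/4}/4$.

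The block and this shell contain a number of bits that depends only on $b$ and $K$. Mutual information is uniformly continuous on the corresponding simplex, and applying a rule does not increase total variation distance. So it suffices to know the joint law of these bits to an accuracy that depends only on $b$ and $K$. Given the earlier rules, Hoeffding's inequality shows that $C(b,K)\log(2n/\delta)$ fresh samples achieve this with probability at least $1-\delta/n$. A union bound over the steps completes the proof.
\end{proof}

\section*{RG flow beyond the correlation length}

It remains to follow the flow after it leaves the critical regime. Let $\beta\ne\beta_c$. We write $s$ for the phase, which is a fair sign for $\beta>\beta_c$ and a constant for $\beta<\beta_c$.

\begin{lemma}\label{lem:mix}
If $f$ depends on the spins in $Q_L$, $|f|\le1$ and $R\ge4L$, then $\|\av{f|\cF_R}-\av{f|s}\|_1\le Ce^{-cR/\xi}$.
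\end{lemma}

\begin{proof}
We first recall the standard crossing bound. Let $\beta<\beta_c$, and put $q(x)=\phi(Q_\xi\leftrightarrow x+Q_\xi)$ for $|x|\ge5\xi$. Gluing connections with the circuits of (F1) and using FKG gives $q(jx)\ge(cq(x))^j$. As $j\to\infty$, the left side decays at least at the exponential rate set by the correlation length, which is at most $C\xi$. Hence $q(x)\le Ce^{-c|x|/\xi}$. A union bound over boxes shows that $Q_{2r}\setminus Q_r$ contains a dual-open circuit around $Q_r$, except with probability $Ce^{-cr/\xi}$.

For $\beta>\beta_c$ this applies to the dual model. Summing over dyadic diameters also bounds by $Ce^{-cr/\xi}$ the probability that any dual-open circuit surrounds $Q_r$. So, except with such a probability, the annulus contains an open circuit connected to infinity.

Now let $\beta>\beta_c$ and work in the plus phase, where the infinite cluster has spin $+$. Condition on the outermost open circuit in $Q_R$ surrounding $Q_{R/2}$ and on everything outside it. Except with probability $Ce^{-cR/\xi}$, it exists and is connected to infinity. The conditional mean of $f$ is then $\av f^+_D$ for a domain $D\supset Q_{R/2}$.

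To compare this with $\av f^+$, couple $\omega\sim\phi$ and $\omega'\sim\phi^1_D$ monotonically, edge by edge. As in Lemma~\ref{lem:amp}, explore from the outside to the outermost open circuit $\gamma$ of $\omega$ in $Q_{R/2}$ that surrounds $Q_L$. Except with probability $Ce^{-cR/\xi}$, it exists and is connected to infinity in $\omega$, and hence to the boundary in $\omega'$. Both conditional means then equal $\av f^+_{\operatorname{int}\gamma}$. Thus $|\av f^+_D-\av f^+|\le Ce^{-cR/\xi}$. The minus phase is symmetric.

For $\beta<\beta_c$ use dual-open circuits and free boundary conditions in the same argument. No connection to infinity is needed.
\end{proof}

Let $h_2$ be the binary entropy. It is concave and satisfies $|h_2(u)-h_2(v)|\le h_2(|u-v|)$ and $h_2(u)\le Cu^{3/4}$. Lemma~\ref{lem:mix} and Jensen's inequality therefore give, for any rules,
\begin{equation}\label{eq:Is}
I(X^n_0:\cE_n\,|\,s)\le Ce^{-cKL_n/\xi}.
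\end{equation}
The bit $X^n_x$ depends only on spins outside $Q_{(|x|-1)L_n}$. The lemma thus also gives, in each pure phase,
\begin{equation}\label{eq:covs}
|\Cov(X^n_0,X^n_x\,|\,s)|\le Ce^{-c|x|L_n/\xi},\qquad|x|\ge5 .
\end{equation}
For $\beta<\beta_c$ these two bounds are Theorem~\ref{thm:flow}(b).

\begin{proof}[Proof of Theorem~\ref{thm:flow}(c)]
Relabelling bits changes neither the information nor, up to sign, the threshold rules. We may therefore assume $m_n:=m(X^n_0)\ge0$. Put $\delta_n=P(X^n_0\ne s)=(1-m_n)/2$.

If $m_{n-1}>0$, then $\cE_n$ determines $s$ by Lemma~\ref{lem:env}(ii). For every threshold rule $T$ we then have $I_n\ge I(T:\cE_n)\ge I(T:s)$. With Eq.~\eqref{eq:Is},
\begin{equation}\label{eq:phase}
I(X^n_0:s)\ge I(T:s)-Ce^{-cKL_n/\xi}.
\end{equation}
Since $h_2(u)\ge\min(u,1-u)$, the conditional entropy of $s$ given $X^n_0$ is at least $\delta_n$. Fano's inequality applied to $T$ turns Eq.~\eqref{eq:phase} into
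\begin{equation}\label{eq:fano}
\delta_n\le h_2\big(P(T\ne s)\big)+Ce^{-cKL_n/\xi}.
\end{equation}
Let $k\geq1$ be the first step with $L_k>\varepsilon\xi$. We treat step $k$, step $k+1$ and the later steps in turn.

\emph{Step $k$.} Lemma~\ref{lem:ind} gives $\alpha_{k-1}\ge\alpha_*$, and Lemma~\ref{lem:boost} applies at level $k-1$. By Eq.~\eqref{eq:am} it provides a threshold rule with $|m(T)|\ge c\varepsilon^{1/8}$. Pinsker's inequality gives $I(T:s)\ge m(T)^2/2\ge c\varepsilon^{1/4}$. The error in Eq.~\eqref{eq:phase} is at most $Ce^{-cK\varepsilon}$, which is less than half of this for $K\ge K_0$. Since $I(X^k_0:s)\le h_2(m_k/2)$, we obtain $m_k\ge\bar m$, where $\bar m>0$ depends only on $\varepsilon$.

\emph{Step $k+1$.} By Eq.~\eqref{eq:covs} and $L_k>\varepsilon\xi$, the block average of $X^k$ has variance at most $C(\varepsilon)/b^2$ in each phase. Its two means differ by at least $2\bar m$. Place the threshold halfway between them. Chebyshev's inequality gives $P(T\ne s)\le C(\varepsilon)/(b\bar m)^2$. By Eq.~\eqref{eq:fano}, $\delta_{k+1}$ is below any prescribed absolute constant $\delta_*$ once $b\geq b_0$ is large enough.

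\emph{Later steps.} Let $n\ge k+1$ and $\delta_n\le\delta_*$, and apply the majority rule $T$ to $X^n$. If $T\ne s$, at least half of the $b^2$ bits differ from $s$. Since $b\ge20$, at least $b^4/8$ ordered pairs at distance at least $5$ then consist of two wrong bits. In each phase a bit is wrong with probability at most $2\delta_n$. Markov's inequality and Eq.~\eqref{eq:covs} give $P(T\ne s)\le32\delta_n^2+Ce^{-cL_n/\xi}$. By Eq.~\eqref{eq:fano},
\[
\delta_{n+1}\le C\delta_n^{3/2}+Ce^{-cL_n/\xi}.
\]
Choose $\delta_*<1/2$ so that $C\delta_*^{1/2}\le\frac12$ and $h_2(\delta_*)\le\frac12\log2$. We have $L_n/\xi\ge\varepsilon b^{\,n-k}$, so for $b\ge b_0$ the last term is at most $\delta_*/2$, and it tends to zero. Hence $\delta_n\le\delta_*$ for all $n\ge k+1$, and $\delta_n\to0$.

For these $n$ we get $\log2\ge I_n\ge I(X^n_0:s)\ge\log2-h_2(\delta_n)$ and $P(X^n_x\ne X^n_0)\le2\delta_n$. Finally $L_{k+1}\le b^2\varepsilon\xi$, so every $n$ with $L_n\ge b^2\xi$ is covered.
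\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(d)]
Part (a) gives $KL_{n_*}>\xi$. Increase $K_0$ so that, for $K\ge K_0$, the bound $Ce^{-cK}$ from part (b) is below $c_-K^{-1/4}$, and $c_+K^{-1/4}<\frac12\log2$. By (b) and (c), Eq.~\eqref{eq:band} then fails at the first $n$ with $L_n\ge b^2\xi$. For this $n$ we have $L_n\le b^3\xi$.
\end{proof}

\section*{Comparison with decimation and linear rules}

The conclusion of Theorem~\ref{thm:flow} does not follow from large blocks alone. Consider decimation, which copies a fixed bit of the block, or the linear rule, which copies a uniformly chosen bit. Both are monotone and respect the spin flip. At $\beta_c$, Eq.~\eqref{eq:shift} gives $a_n=1$ for both, so $\alpha_n=b^{-n/8}$ for every $b$. By Eq.~\eqref{eq:two}, the leading coefficient of the two-point function of $X^n$ then decays like $b^{-n/4}$, and the critical correlations are lost. Staying critical requires the amplitude to grow by a factor $b^{1/8}$ per step on average. Lemma~\ref{lem:ind} shows that maximizing RSMI supplies exactly this growth, although the exponent $1/8$ appears nowhere in the objective.

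\end{document}
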